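\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Nn}{\mathcal{N}}

\title{Dynamic Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\in\N$ be fixed, and let $G$ be an arbitrary $n$-vertex graph that undergoes edge insertions and deletions. We design deterministic data structures that maintain the answers to two questions:
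\begin{itemize}[nosep]
\item Crossing number: can $G$ be drawn in the plane with at most $k$ crossings?
\item Skewness: can $G$ be made planar by removing at most $k$ edges?
\end{itemize}
Both have amortized update time $\Oh_k(\log^3 n)$. This is the bound of Holm and Rotenberg for dynamic planarity, which is the case $k=0$. To our knowledge, no sublinear bound was known for any $k\geq 1$.

The proof has two main ingredients. First, given any embedding of a planar graph and any spanning forest, first-order logic with parity can tell whether the graph stays planar after a bounded number of edits. Second, formulas of this logic can be evaluated efficiently while the embedding is being cut, mirrored and glued.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ is the least number of crossings in a drawing of $G$ in the plane. Computing it is NP-hard~\cite{GJ}, and deciding whether $\crn(G)\le k$ is one of the classic problems of parameterized complexity. Grohe~\cite{Grohe} solved it in time $\Oh_k(n^2)$, Kawarabayashi and Reed~\cite{KR} in time $\Oh_k(n)$, and Lokshtanov et al.~\cite{LPSSXZ} in time $2^{\Oh(k\log k)}n$. Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH} treat many variants in a common framework.

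For dynamic graphs, research has concentrated on $k=0$. Fully dynamic planarity was solved with update time $\Oh(n^{2/3})$ by Galil, Italiano and Sarnak~\cite{GIS}, with $\Oh(\sqrt n)$ by Eppstein et al.~\cite{EGIS}, and, over twenty years later, with $\Oh(\log^3 n)$ by Holm and Rotenberg~\cite{HR}. Already for $k=1$ we know of no published method faster than running a static algorithm after every update. We obtain the bound of Holm and Rotenberg for every fixed $k$.

\begin{theorem}\label{thm:cr}
Let $k\in\N$. A fully dynamic $n$-vertex graph $G$ can be maintained deterministically under the following operations, each in amortized time $\Oh_k(\log^3 n)$.
\begin{itemize}[nosep]
\item \textsc{Insert}$(u,v)$: add the edge $uv$ to $G$.
\item \textsc{Delete}$(u,v)$: remove the edge $uv$ from $G$.
\item \textsc{CrossingNumber}$()$: report that $\crn(G)>k$, or return $\crn(G)$ and the pairs of edges that cross in some optimal drawing.
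\end{itemize}
Initialization on the edgeless graph takes time $\Oh_k(n\log^3 n)$.
\end{theorem}

The dependence on $n$ is within two logarithmic factors of optimal. Indeed, the $\Omega(\log n)$ lower bound of P\u{a}tra\c{s}cu and Demaine~\cite{PD} for planarity extends to every $k$ by adding $k$ disjoint copies of $K_5$.

Grohe's algorithm simplifies the graph until its treewidth is bounded, and then applies Courcelle's theorem. The second step has a dynamic counterpart~\cite{Korhonen}. The first is hard to maintain, since the next update may fall in a region that has been simplified away. Nor is it enough to route each new edge optimally through a planar graph, as in~\cite{GMW}. An optimal drawing may need old edges to cross each other, and the crossing number is NP-hard even for a planar graph plus one edge~\cite{CM}.

Our method also applies to the \emph{skewness} $\sk(G)$, the least number of edges whose removal makes $G$ planar.

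\begin{theorem}\label{thm:sk}
Theorem~\ref{thm:cr} also holds with the following query in place of \textsc{CrossingNumber}.
\begin{itemize}[nosep]
\item \textsc{Skewness}$()$: report that $\sk(G)>k$, or return a smallest set $F$ of edges such that $G-F$ is planar.
\end{itemize}
\end{theorem}

\paragraph{Techniques.}
Following Eppstein et al.~\cite{EGIS}, we postpone every insertion that would raise the crossing number above $k$. The accepted graph is then a planar graph $H$ plus a set $X$ of at most $k$ edges, and we keep $H$ embedded using~\cite{HR}. It remains to decide quickly whether $\crn(H+X+e)\le k$. The stored embedding of $H$ may be linearly many flips away from any useful one.

We show that this question is nevertheless expressed by a fixed formula about the stored embedding and a spanning forest. The main step is to define, by a formula, the whole re-embedding needed to insert one edge. The small separators between its ends cut the graph into a chain of links. Each link can be treated locally, and the only information passed along the chain is a parity.

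To evaluate formulas we write the embedded graph as a word with two non-crossing matchings. Updates and flips become cut-and-paste operations on this word. We maintain a hierarchy of partitions of the word into intervals, in which each interval is matched to few others. Static hierarchies of this kind are due to Guillemot and Marx~\cite{GM}, and they underlie model checking on graphs of bounded twin-width~\cite{BKTW}, also with modular counting~\cite{BGOT}. We evaluate formulas with the local types of Gajarsk\'y et al.~\cite{GPPT}. What is new here is a rebalancing rule that repairs the hierarchy after a cut-and-paste operation in nearly logarithmic amortized time.

\section{Preliminaries}

Graphs are finite, simple and undirected. We work in the word RAM. The notation $\Oh_k(\cdot)$ hides a factor that is a computable function of $k$.

\subsection{Plane graphs and logic}

\paragraph{Embeddings.}
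A \emph{rotation system} $\rho$ gives a clockwise cyclic order of the edges at each vertex. It is \emph{planar} if it comes from a drawing without crossings. Its \emph{mirror image} reverses all these orders. We use two standard facts about connected graphs.
\begin{enumerate}[(F1),nosep]
\item Walk around a spanning tree according to $\rho$, and list the ends of the non-tree edges as they are passed. Then $\rho$ is planar if and only if no two edges have alternating ends in this cyclic list.
\item If a vertex set $S$ separates $x$ from $y$ in a plane graph, then some simple closed curve separates $x$ from $y$ and meets the drawing only in vertices of $S$.
\end{enumerate}

\paragraph{Tutte decompositions.}
Let $C$ be a $2$-connected graph. A \emph{Tutte pair} is a separating pair $\{a,b\}$ such that no set of at most two other vertices separates $a$ from $b$. The graph $C$ has a tree decomposition whose nodes are, alternately, the Tutte pairs and sets called \emph{bags}, with the following properties~\cite{Tutte,DT}.
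\begin{enumerate}[(T1),nosep]
\item Each pair $\{a,b\}$ is contained in the bags adjacent to it. The branches of the tree at $\{a,b\}$ correspond bijectively to the components of $C-\{a,b\}$.
\item The \emph{torso} of a bag is the subgraph it induces, with an edge added on each adjacent pair. Every torso is a cycle or is $3$-connected. Hence a planar torso has only one embedding up to mirror image~\cite{Whitney}.
\item For every torso $K$, each planar embedding of $C$ arises from one of $K$ by replacing every edge $xy$ with the part of $C$ that it stands for. This part consists of $xy$, if present in $C$, and the components of $C-\{x,y\}$ that avoid the bag, with their edges to $x$ and $y$. In particular, the vertices of a face of $K$ appear in the same cyclic order on a face of $C$.
\end{enumerate}

\paragraph{Charts and formulas.}
A \emph{chart} of a graph $G$ is a relational structure built from $G$, a rotation system $\rho$, and a forest $T$ consisting of a spanning tree of each component. Its elements are the vertices, the edges, and some \emph{spare} elements. Its relations are:
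\begin{itemize}[nosep]
\item the set of vertices, the set of edges, and incidence;
\item an arbitrary linear order, used only to break ties;
\item $\mathsf{Rot}(v,e,f,g)$, stating that $e,f,g$ occur in this cyclic order at $v$;
\item $\mathsf{Path}(x,y,e)$, stating that $T$ has a path from $x$ to $y$ and that this path uses $e$.
\end{itemize}
The chart is \emph{plane} if $\rho$ is planar.

By a \emph{formula} we mean a first-order formula that may also use the quantifier ``for an odd number of $x$''. A property or structure is \emph{definable} if it is described by formulas that do not depend on the chart. Definitions compose by substitution. Our constructions use a bounded number of new vertices and edges, and we always assume that enough spare elements are available to represent them.

\subsection{Dynamic data structures}

\paragraph{Dynamic embeddings.}
A \emph{corner} is a position between consecutive edges at a vertex. A \emph{flip} cuts out a subgraph along a closed curve that meets the drawing in just one or two vertices, possibly mirrors it, and glues it back at the same vertices. It is specified by $\Oh(1)$ corners.

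\begin{theorem}[{Holm and Rotenberg~\cite[Theorem 2 and its proof]{HR}}]\label{thm:HR}
An embedding of an initially edgeless $n$-vertex planar graph can be maintained deterministically, under edge deletions and planarity-preserving insertions, in amortized time $\Oh(\log^3 n)$. A deletion only removes the edge. An insertion performs a sequence of flips, of amortized length $\Oh(\log n)$, and then draws the edge between two corners.
\end{theorem}

\paragraph{Dynamic evaluation of formulas.}
We extend this structure so that it answers logical queries. The proof is given in Appendices~\ref{app:words} and~\ref{app:code}.

\begin{theorem}\label{thm:logic}
Fix a finite set of formulas and a constant $t$. An initially edgeless $n$-vertex planar graph $H$, with a plane chart that has at least $t$ spare elements, can be maintained deterministically under the following operations.
\begin{itemize}[nosep]
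\item \textsc{Insert}$(u,v)$, provided $H+uv$ is planar, and \textsc{Delete}$(u,v)$.
\item \textsc{Find}$(\varphi,\bar a)$, for $\varphi$ in the set: return a tuple $\bar b$ satisfying $\varphi(\bar a,\bar b)$, or report that there is none.
\end{itemize}
Operations take amortized time $\Oh(\log^3 n)$ and initialization takes time $\Oh(n\log^3 n)$. The hidden constants depend computably on the formulas and on $t$.
\end{theorem}

\section{Dynamic Crossing Number}

In Section~\ref{sec:one} we show that the insertion of one edge is definable. In Section~\ref{sec:formula} we iterate this to express the crossing number. Section~\ref{sec:ds} gives the data structure.

\subsection{Inserting an edge by a formula}\label{sec:one}

\begin{lemma}\label{lem:basic}
The following properties are definable.
\begin{enumerate}[(a),nosep]
\item In any chart: the rotation system is planar.
\item In a plane chart of $G$: the vertices $x$ and $y$ lie in different components of $G-\{a,b\}$, where $a=b$ is allowed.
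\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (F1) it suffices to define the cyclic order in which the walk around a tree of $T$ passes three ends of non-tree edges. Let $z$ be the median in $T$ of their three vertices. Each end determines an edge at $z$: its own edge if the end is at $z$, and otherwise the first edge of the tree path from $z$ towards it. These three edges are distinct, and their cyclic order at $z$ is the required one.

(b) Connectivity in $G$ is read from $\mathsf{Path}$, so assume that $G$ is connected. Put $S=\{a,b\}$. For each $s\in S$ choose a possibly empty interval $I_s$ of the rotation at $s$. An interval is given by its first and last edge, so we can quantify over these choices. The tree path from $x$ to a vertex $z\notin S$ \emph{switches} at $s$ if it uses exactly one edge of $I_s$. Call $z$ \emph{odd} if this path switches an odd number of times.

The formula states that, for some choice of intervals, $y$ is odd and no edge of $G-S$ has exactly one odd end. Since $x$ is not odd, this implies that $S$ separates $x$ from $y$. Conversely, take the curve from (F2), and let $I_s$ consist of the edges at $s$ on the same side as $y$. Then the odd vertices are exactly the vertices of $G-S$ on that side.
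\end{proof}

Now let $u,v$ be distinct non-adjacent vertices of a graph $G$ with a planar rotation system $\rho$, and suppose that $G+uv$ is $2$-connected. A \emph{joint} is an inclusion-minimal set $J\subseteq V(G)\setminus\{u,v\}$ separating $u$ from $v$ such that either $|J|=1$, or $J=\{a,b\}$ and no set of at most two other vertices separates $a$ from $b$. Let $R(J)$ be the set of edges with an end in the component of $G-J$ that contains $v$. By minimality, $J$ is exactly the set of vertices incident both to $R(J)$ and to its complement.

\begin{lemma}\label{lem:chain}
The joints can be listed as $J_1,\dots,J_m$ so that $E(G)\supsetneq R(J_1)\supsetneq\dots\supsetneq R(J_m)\supsetneq\emptyset$.
\end{lemma}
\begin{proof}
As $G+uv$ is $2$-connected, the blocks of $G$ form a chain from $u$ to $v$. The joints of size one are the cut vertices. Each block $C$ has an entry $c$ and an exit $d$, each of which is a cut vertex, $u$, or $v$. The joints of size two are the Tutte pairs of blocks that separate the entry from the exit.

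If some bag of $C$ contains both $c$ and $d$, then $C$ has no such pair. Otherwise take the shortest path in the Tutte decomposition from a bag containing $c$ to a bag containing $d$. By (T1), the joints of size two in $C$ are exactly the pairs on this path.

List the joints in the order of the chain and of these paths. Two consecutive members of the sequence $\{u\},J_1,\dots,J_m,\{v\}$ then lie in a common bag, or are the ends of a one-edge block. The sets $R(J_i)$ decrease along the list. They decrease strictly, because every torso has at least three edges and at most two of them are joints.
\end{proof}

Put $J_0=\{u\}$, $J_{m+1}=\{v\}$, $R(J_0)=E(G)$ and $R(J_{m+1})=\emptyset$. For $0\le i\le m$, the $i$th \emph{link} is the edge set $L_i=R(J_i)\setminus R(J_{i+1})$, and its \emph{terminals} are the vertices of $J_i\cup J_{i+1}$. The links partition $E(G)$, and a link meets the others only in its terminals. The joints that contain a given vertex are consecutive in the list.

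A \emph{naming} of $J_i$ calls one of its vertices the \emph{top} $a_i$, and the other, if there is one, the \emph{bottom} $b_i$. Let $L_i^+$ be the graph formed by $L_i$, its terminals, and a new vertex, the \emph{hub}, adjacent to all terminals. Consider namings of $J_i$ and $J_{i+1}$ that agree on common vertices. A \emph{layout} of $L_i$ for these namings is a planar rotation system of $L_i^+$ such that
\begin{itemize}[nosep]
\item on $L_i$ it agrees with $\rho$ or with the mirror image of $\rho$, and
\item $a_i,a_{i+1},b_{i+1},b_i$ occur anticlockwise around the hub, ignoring missing and repeated vertices.
\end{itemize}
Thus a layout draws $L_i$ in a disc, with $a_i,a_{i+1},b_{i+1},b_i$ clockwise on the boundary. The next lemma is a form of the classical criterion for inserting an edge~\cite{DT,GMW}.

\begin{lemma}\label{lem:layout}
If $G+uv$ is planar, then every link has a layout for some namings.
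\end{lemma}
\begin{proof}
This is clear if $L_i$ is a one-edge block. Otherwise let $K$ be the torso of the bag between $J_i$ and $J_{i+1}$ in the proof of Lemma~\ref{lem:chain}, and let $C$ be its block. Then $L_i\subseteq E(C)$, and each of $J_i,J_{i+1}$ is a vertex or an edge of $K$. Subdivide those that are edges, and join the two vertices representing $J_i$ and $J_{i+1}$ by a new edge.

The resulting graph is a minor of $G+uv$. To obtain it, contract the component of $G-J_i$ containing $u$ into $J_i$ if $|J_i|=1$, and to the subdivision vertex otherwise. For $i=0$ there is nothing to contract. Do the same for $v$ and $J_{i+1}$. Realize every other edge of $K$ by a path in the part of $C$ that it stands for.

So this graph is planar, and $J_i$ and $J_{i+1}$ lie on a common face of the unique embedding of $K$. The face is bounded by a cycle, on which $J_i$ and $J_{i+1}$ are distinct vertices or edges. We can therefore name them, consistently on a common vertex, so that the cycle visits $a_i,a_{i+1},b_{i+1},b_i$ in this order. By (T3), some face of $C$ under $\rho$ does the same. Put the hub in that face, delete everything outside $L_i^+$, and take the mirror image if necessary.
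\end{proof}

We can now prove the main lemma. Datta, Khan and Mukherjee~\cite{DKM} update planar embeddings by first-order formulas with the help of maintained auxiliary relations. Our formulas have only the chart to work with.

\begin{lemma}\label{lem:insert}
Given a plane chart of $G$ and distinct non-adjacent vertices $u,v$, it is definable whether $G+uv$ is planar. If it is, a plane chart of $G+uv$ is definable.
\end{lemma}
\begin{proof}
If $u$ and $v$ lie in different components, add $uv$ to $T$ and place it after the least edge, if any, at each end. Otherwise we keep $T$, and only a new rotation system is needed.

\emph{Reduction to one block.}
Let $B$ be the block of $G+uv$ that contains $uv$. An edge $e$ of $G$ lies in $B$ if and only if, for every vertex $z$, some end of $e$ other than $z$ is connected to $u$ or $v$ in $G-z$. So $B$ is definable by Lemma~\ref{lem:basic}(b). The forest $T$ restricts to a spanning tree of $B-uv$, and $G+uv$ is planar exactly when $B$ is.

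A planar rotation system of $B$ extends definably to $G+uv$. At each vertex of $B$, insert the edges outside $B$ as one interval in the order given by $\rho$. At all other vertices keep $\rho$. We may thus assume that $G+uv=B$.

\emph{Layouts are definable.}
By Lemma~\ref{lem:basic}(b) we can define the joints, the sets $R(J)$, and their order by inclusion. Hence, given an edge, we can define its link $L_i$ and the sets $J_i,J_{i+1}$. A candidate layout is described by one bit for mirroring and at most four edges, which locate the hub edges in the rotations at the terminals.

Consider the forest formed by the edges of $T\cap L_i$ on the vertices of $L_i^+$ other than the hub. Each of its components contains a terminal, since a tree path can leave $L_i$ only at a terminal. Joining the hub to the least terminal of each component gives a spanning tree of $L_i^+$. Its path relation is definable, because there are at most four components. So every candidate has a definable chart, and Lemma~\ref{lem:basic}(a) tests whether it is a layout.

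If some link has no layout for any namings, then $G+uv$ is not planar by Lemma~\ref{lem:layout}. Assume that every link has one. We construct a planar rotation system of $G+uv$, which proves both claims.

\emph{Choosing the namings.}
The \emph{default} naming of a joint makes its least vertex the top. Call a link \emph{twisted} if it has no layout for the default namings. The mirror image of a layout is a layout with both namings swapped, where swapping does nothing to a singleton. Hence an untwisted link has a layout when neither or both namings are swapped. A twisted link has two joints of size two, and it has a layout whenever exactly one naming is swapped.

Swap the naming of $J_i$ exactly when an odd number of $L_0,\dots,L_{i-1}$ are twisted. This is definable with the parity quantifier, by counting the least edges of the twisted links. Now every link has a layout for the chosen namings. Select the one with the lexicographically least description.

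\emph{Gluing.}
Place the discs of $L_0,\dots,L_m$ from left to right with their top vertices upwards. Glue the discs of $L_{i-1}$ and $L_i$ along the boundary arc from $a_i$ down to $b_i$, or along a short arc below $a_i$ if $|J_i|=1$. The result is a drawing of $G$ in a disc with all terminals on the boundary. We draw $uv$ outside this disc.

It remains to see that the rotations of this drawing are definable. A non-terminal vertex has the rotation given by the layout of its link. At a terminal, each layout gives a linear order of the edges of its link, starting after the hub edge. The rotation concatenates these orders, with later links first at a top vertex and earlier links first at a bottom vertex. At $u$ and $v$, the edge $uv$ comes before all other edges.
\end{proof}

\subsection{A formula for the crossing number}\label{sec:formula}

\begin{lemma}\label{lem:edits}
Fix $t$. In a plane chart of $H$, it is definable whether the graph obtained by deleting at most $t$ given edges, adding at most $t$ new vertices, and then inserting at most $t$ given edges is planar.
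\end{lemma}
\begin{proof}
A plane chart of $H-e$ is definable. The rotation system is restricted, and $T$ changes only if $e\in T$. If $e$ is a bridge, we drop the tree paths that use it. Otherwise let $f$ be the least non-tree edge whose fundamental cycle contains $e$. We replace each tree path that uses $e$ by its symmetric difference with this cycle.

After the deletions, turn spare elements into isolated vertices. Then apply Lemma~\ref{lem:insert} to each inserted edge in turn, skipping edges that are already present. The final graph is planar if and only if all these insertions succeed.
\end{proof}

Consider a list of $j$ pairs of edges of a graph $G$, each pair consisting of two distinct edges. Create a new vertex for each pair. Replace every listed edge by a path through the vertices of its pairs, in some order, and discard parallel edges. Call the list \emph{feasible} if the result is planar for some choice of the orders.

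The crossings of an optimal drawing form a feasible list. Conversely, a feasible list gives a drawing in which edges meet only at their ends and at the new vertices. At each new vertex two edges either cross, or touch and can be pulled apart. It follows that:
\begin{itemize}[nosep]
\item $\crn(G)$ is the least length of a feasible list;
\item a shortest feasible list consists of the crossing pairs of an optimal drawing;
\item removing one edge from each pair of a feasible list leaves a planar graph.
\end{itemize}
Grohe~\cite{Grohe} expresses such a condition in monadic second-order logic. In a chart, our weaker logic suffices.

\begin{lemma}\label{lem:cr}
For all $j,\ell\in\N$ one can compute a formula $\chi_{j,\ell}(\bar x,\bar y)$ with the following meaning in a plane chart of $H$. If $\bar x$ lists the ends of a set $X$ of $\ell$ non-edges of $H$, then $\chi_{j,\ell}(\bar x,\bar y)$ holds exactly when $\bar y$ lists the ends of a feasible list of $j$ pairs for $H+X$.
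\end{lemma}
\begin{proof}
Distinguish cases according to which listed edges coincide, which of them belong to $X$, and the order of the new vertices along each. The number of cases depends only on $j$ and $\ell$. In each case the graph to be tested arises from $H$ by $\Oh(j+\ell)$ edits, so Lemma~\ref{lem:edits} applies.
\end{proof}

\subsection{Maintaining the crossing number}\label{sec:ds}

\paragraph{Dynamic data structure.}
We partition $E(G)$ into three sets:
\begin{itemize}[nosep]
\item the edges of a planar graph $H$, held in an instance \textsc{pl} of Theorem~\ref{thm:logic} for the formulas $\chi_{j,\ell}$ with $j\le k$ and $\ell\le k+1$;
\item a set $X$ of at most $k$ edges;
\item a set $W$ of waiting edges.
\end{itemize}
A balanced search tree records where each edge is stored. Between updates we maintain the invariant
\begin{equation}\label{eq:inv}
\crn(H+X)\le k,\qquad\text{and}\qquad W\neq\emptyset\ \text{ implies }\ \crn(G)>k.
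\end{equation}
\textsc{Insert} adds the edge to $W$. \textsc{Delete} removes the edge from whichever set holds it. Both then run Algorithm~\ref{alg:flush}.

\begin{algorithm}[h]
\caption{Flush}\label{alg:flush}
\begin{algorithmic}
\While{$W\neq\emptyset$}
  \State choose any $e\in W$
  \State use \textsc{pl.Find} to look for a feasible list of at most $k$ pairs for $H+X+e$
  \If{there is none} \Return \EndIf
  \State let $F$ consist of one edge from each pair
  \For{$f\in F\cap E(H)$} \textsc{pl.Delete}$(f)$ \EndFor
  \For{$f\in (X\cup\{e\})\setminus F$} \textsc{pl.Insert}$(f)$ \EndFor
  \State $X\gets F$; \ $W\gets W\setminus\{e\}$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:flush}
Every update preserves~\eqref{eq:inv}, and $H$ is planar at all times.
\end{lemma}
\begin{proof}
A deletion does not increase $\crn(H+X)$. Consider an iteration of the loop, and let $G'$ be the graph $H+X+e$ at its start. If no list is found, then $\crn(G)\ge\crn(G')>k$. Otherwise $\crn(G')\le k$ and $G'-F$ is planar. After the deletions, and after each insertion, $H$ is a subgraph of $G'-F$. At the end of the iteration $H+X=G'$ and $|X|\le k$.
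\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
If $W\neq\emptyset$, the query reports that $\crn(G)>k$. Otherwise $G=H+X$, and at most $k+1$ calls to \textsc{pl.Find} give a shortest feasible list. The answers are correct by Lemmas~\ref{lem:cr} and~\ref{lem:flush}.

An iteration of Algorithm~\ref{alg:flush} makes $\Oh(k+1)$ calls to \textsc{pl}. Each update has at most one unsuccessful iteration. Each successful iteration removes an edge from $W$, and we charge it to the insertion of that edge. The time bounds now follow from Theorem~\ref{thm:logic}.
\end{proof}

\section{Dynamic Skewness}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
By Lemma~\ref{lem:edits}, for all $j$ and $\ell$ there is a formula stating that $(H+X)-F$ is planar, where $X$ is a given set of $\ell$ non-edges of $H$ and $F$ is a given set of $j$ edges of $H+X$. We use the data structure of Section~\ref{sec:ds} with these formulas, and with $\sk$ in place of $\crn$ in~\eqref{eq:inv}. Algorithm~\ref{alg:flush} now obtains $F$ directly from \textsc{pl.Find}. Skewness does not increase on taking subgraphs, so the proof of Lemma~\ref{lem:flush} and the time analysis are unchanged. When $W=\emptyset$, a query tries $j=0,\dots,k$ in turn.
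\end{proof}

\section{Conclusions}

For every fixed $k$, crossing number and skewness up to $k$ can be maintained in amortized time $\Oh_k(\log^3 n)$. Three questions remain.
\begin{itemize}
\item Can the exponent of the logarithm be lowered? The cube comes only from Theorem~\ref{thm:HR}. Our own work takes amortized time $\log n\,(\log\log n)^{\Oh_k(1)}$ per update, query and flip.
\item Can the dependence on $k$ be made reasonable? Ours is a tower of exponentials, because it counts logical types. The static bound is $2^{\Oh(k\log k)}$~\cite{LPSSXZ}.
\item Does Theorem~\ref{thm:cr} hold on other surfaces? Our approach would need analogues of both Theorem~\ref{thm:HR} and Lemma~\ref{lem:insert}.
\end{itemize}

\appendix

\section{Dynamic two-page words}\label{app:words}

A \emph{two-page word} is a sequence of letters with labels from a fixed finite set, together with a set of disjoint pairs of letters, called \emph{chords}. Each chord belongs to page $1$ or page $2$, and no two chords of the same page have alternating ends. Formulas may refer to the order, the labels, and the chords of each page.

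A \emph{splice} turns one two-page word into another. It cuts the word into $\Oh(1)$ pieces, at gaps given by pointers to adjacent letters. It may then create, discard or relabel $\Oh(1)$ one-letter pieces, and add or remove chords between one-letter pieces. Finally it concatenates the pieces in any order, reversing some of them.

\begin{theorem}\label{thm:words}
Fix $q$. A two-page word of length at most $N$ can be maintained deterministically under splices in amortized time $\log N\,(\log\log N)^{\Oh_q(1)}$. Within the same time one can find a letter satisfying a fixed formula $\psi(x)$ of quantifier rank at most $q$, or report that there is none. Initialization takes time $N(\log\log N)^{\Oh_q(1)}$.
\end{theorem}

We assume that $N$ is larger than a suitable absolute constant. A \emph{division} of the word is a partition into intervals, called \emph{parts}. Each part has a name and a \emph{direction}, which is one of its two reading orders. The \emph{quotient} is the multigraph on the parts that has, for each page, one edge between any two distinct parts joined by a chord of that page. Degrees and distances refer to the quotient. The distance between two tuples of letters is the least distance between parts containing their entries.

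\begin{lemma}\label{lem:sparse}
In a division with $p$ parts, the degrees sum to at most $8p$. Splitting a part into two intervals adds at most six edges to the quotient.
\end{lemma}
\begin{proof}
The edges of one page form a simple outerplanar graph, which has at most $2p$ edges. Now split $P$ into $P_1<P_2$ and fix a page. If parts $Q<Q'$ to the right of $P$ were both joined to both halves, then a chord from $P_1$ to $Q$ would cross a chord from $P_2$ to $Q'$. So at most one edge to the right is duplicated, and likewise at most one to the left. The only other possible new edge is $P_1P_2$.
\end{proof}

\subsection{Maintaining a hierarchy of divisions}

Let $b_i=(3/4)^iN$, and let $L$ be the largest index with $b_L\ge 9$. Put $m=\lceil\log_2L\rceil+2$ and $D=64\gamma m^3$, where $\gamma\ge1$ is an absolute constant fixed below. Then $L=\Oh(\log N)$ and $D=\Oh((\log\log N)^3)$.

We maintain divisions $\Pp_0,\dots,\Pp_L$, called \emph{levels}. Level $0$ consists of the single letters. Each part of a higher level is a union of parts of the level below, its \emph{children}. The \emph{load} of a part is the larger of its degree and its number of children. Between splices,
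\begin{equation}\label{eq:hier}
\text{every load is at most } D,\qquad\text{and}\qquad |\Pp_i|\le b_i\ \text{ for all } i.
\end{equation}
In particular, $|\Pp_L|<12$.

A part stores its quotient edges, its parent, and the list of its children in its own direction. It also stores a bit telling whether its direction agrees with that of its parent. The parts of level $L$ are listed in the order of the word, with bits relative to the word. Directions travel with the letters when a piece is moved or reversed.

We call a part \emph{new} if it was created during the current splice, or if it contains a letter whose label or chord has changed.

\begin{lemma}\label{lem:hier}
A hierarchy satisfying~\eqref{eq:hier} can be built in time $N D^{\Oh(1)}$ and maintained in amortized time $L D^{\Oh(1)}$ per splice. The latter bound also holds for the number of new parts.
\end{lemma}
\begin{proof}
We use two basic operations.

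\emph{Rebuilding.}
To build level $i$ from a level with $p\le b_{i-1}$ parts, pair up consecutive parts. Merge each pair whose degrees sum to at most $48$, and copy all other parts. By Lemma~\ref{lem:sparse}, at most $p/6$ pairs stay unmerged. So level $i$ has at most $2p/3+1/2\le 17b_i/18$ parts. If the degrees below are at most $D$, then so are the loads on level $i$. Building levels $i,\dots,L$ in this way takes time $\Oh(D^2b_i)$. We charge the disposal of old parts to their creation. This procedure also initializes the hierarchy.

\emph{Splitting.}
A \emph{split} divides a part in two between consecutive children. The quotient edges of the halves are computed from those of the children. If all loads are $\Oh(M)$, this takes time $\Oh(M^3)$.

\emph{The potential.}
Let $\mathrm{ch}(P)$ be the number of children of $P$. Let $\nu_i$ count the splits on level $i$, and the letters created, since that level was last built. Define
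\[
\Phi=\sum_{P}\bigl(\deg(P)^3+\mathrm{ch}(P)^3\bigr)+1170\,D^2\sum_{i\ge1}\nu_i,
\]
where $P$ ranges over the parts of all levels. Initially $\Phi=\Oh(ND^2)$.

Suppose that all loads are at most $2M$, where $M\ge D$. By Lemma~\ref{lem:sparse}, a split raises the degree sum of its level by at most $12$. No other part loses degree, and the two halves together have at least the old degree. The parent gains one child. Since $(x+y)^3-x^3-y^3\ge 6s^3$ for $x,y\ge s\ge0$, there is an absolute constant $\gamma$ with the following property.
\begin{quote}
$(\ast)$ A split raises $\Phi$ by at most $\gamma M^2$. If both halves have degree at least $s$, or both have at least $s$ children, it raises $\Phi$ by at most $\gamma M^2-6s^3$.
\end{quote}

\emph{Performing the splice.}
For each cut, split from the bottom up all parts that have the cut in their interior. Every piece is now a union of parts of level $L$, and a one-letter piece is a part on every level. Make the changes to the one-letter pieces on all levels. Then reorder the list of level $L$ and adjust its direction bits. This takes time $\Oh(LD^3)$ and raises $\Phi$ by $\Oh(LD^2)$.

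\emph{Repairing the loads.}
While some load exceeds $D$, take a part $P$ of maximum load $M$, say on level $i$. Put $s=\lfloor M/(3m)\rfloor$, so that $s\ge M/(4m)$. If $P$ has $M$ children, split it in the middle and put $u=1$.

Otherwise $P$ has degree $M$. For each quotient edge at $P$, choose a chord that realizes it, and call its end in $P$ a \emph{representative}. These $M$ letters are distinct. On any level up to $i$, a part inside $P$ that contains $s$ representatives has degree at least $s$, because their chords differ in their page or lead to different parts of level $i$.

Let $x$ be the median representative. Let $P=P_0\supseteq P_1\supseteq\dots\supseteq P_i=\{x\}$ be the parts containing $x$ on levels $i,i-1,\dots,0$. For $1\le j\le m$, let $u_j$ be the least $d$ such that $P_d$ has fewer than $js$ representatives on some side of $x$. As $ms\le\lfloor (M-1)/2\rfloor$, we have
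\[
1\le u_m\le\dots\le u_1\le L<2^{m-1}.
\]
Hence some $j<m$ satisfies $u_j\le 2u_{j+1}$. Take the largest such $j$ and put $u=u_j$. Let $g$ be the gap at the end of $P_u$, on a side with fewer than $js$ representatives. From the bottom up, split at $g$ those of $P_{u-1},\dots,P_0$ that have $g$ in their interior.

For $d<u_{j+1}$, the part $P_d$ has at least $(j+1)s$ representatives on each side of $x$. So it has at least $s$ on each side of $g$, and both its halves have degree at least $s$. In both cases we have thus made at most $u$ splits, and at least $u/2$ of them satisfy the stronger bound in $(\ast)$. Each level is split at most once, so loads stay below $2M$. As $M\ge 64\gamma m^3$, the potential changes by at most
\[
u\gamma M^2-3us^3\ \le\ \frac{uM^3}{64m^3}-\frac{3uM^3}{64m^3}\ =\ -\frac{uM^3}{32m^3}.
\]

This step takes time $\Oh(uM^3)$, because the representatives need not be found explicitly. We descend from $P$ one level at a time. For each representative still in $P_d$ we keep a quotient edge at $P_d$, and refine it to an arbitrary edge below it on the next level. Counting these edges by child identifies $P_{d+1}$ and the numbers of representatives on both sides of $x$. This costs $\Oh(M^3)$ per level. The descent meets $u_m,u_{m-1},\dots$ in this order, so it can stop at depth $u$. To find the next part of maximum load we keep the parts in buckets by load, and scan down from $2M$. Altogether the time is $\Oh(m^3)$ times the drop in $\Phi$.

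\emph{Repairing the sizes.}
Once all loads are at most $D$, find the least $i$ with $|\Pp_i|>b_i$, if there is one, and rebuild levels $i,\dots,L$. Here $i\ge1$ and $\nu_i\ge b_i/18$, so resetting $\nu_i$ releases at least $65D^2b_i$. By Lemma~\ref{lem:sparse}, the new levels contribute at most $\sum_{l\ge i}16D^2b_l\le64D^2b_i$. So $\Phi$ drops by at least $D^2b_i$, which pays for the rebuilding. Now~\eqref{eq:hier} holds.

All repairs are paid for by $\Phi$, which is nonnegative and gains $\Oh(LD^2)$ per splice. The lemma follows.
\end{proof}

\subsection{Maintaining local types}

The definitions and the three lemmas below adapt those of~\cite{GPPT} to our setting. We need parity quantifiers, and since $D$ is not constant, we need running times polynomial in $D$.

The \emph{census} of a multiset records which elements occur and the parity of each multiplicity. The census of a disjoint union, or of an image under a function, can be computed from the censuses of the arguments. For a division $\Pp$ and a nonempty tuple $\bar a$ of letters, we define the \emph{type} $\tp^\Pp_r(\bar a)$ by induction on $r$.
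\begin{itemize}
\item $\tp^\Pp_0(\bar a)$ records the part and the label of each entry, and the equalities and chords between entries, with their pages. For entries in the same part, it records their order in the direction of that part.
\item $\tp^\Pp_{r+1}(\bar a)$ consists of $\tp^\Pp_r(\bar a)$ and the census of the types $\tp^\Pp_r(\bar ab)$ over all letters $b$ with $\dist(\bar a,b)\le 2^r$.
\end{itemize}
By induction, $\tp^\Pp_r(\bar a)$ depends only on the parts within distance $2^r$ of $\bar a$, each read in its own direction, and on the chords among them. It does not depend on where these parts stand in the word.

The \emph{table} of a part $P$ is the census of the types $\tp^\Pp_q(a)$ for $a\in P$, with one witness letter for each type. It determines the corresponding census for every smaller rank.

\begin{lemma}\label{lem:sum}
If $\dist(\bar a,\bar b)>2^r$, then $\tp^\Pp_r(\bar a\bar b)$ can be computed from $\tp^\Pp_r(\bar a)$ and $\tp^\Pp_r(\bar b)$.
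\end{lemma}
\begin{proof}
For rank $0$, the tuples share no part and no chord joins them. For rank $r+1$, a letter $c$ within distance $2^r$ of $\bar a\bar b$ is that close to exactly one of the two tuples. If it is close to $\bar a$, then $\dist(\bar ac,\bar b)>2^r$. By induction, $\tp^\Pp_r(\bar a\bar bc)$ is then computed from $\tp^\Pp_r(\bar ac)$ and $\tp^\Pp_r(\bar b)$, by permuting coordinates. The census over these $c$ therefore follows from $\tp^\Pp_{r+1}(\bar a)$ and $\tp^\Pp_r(\bar b)$. We treat the letters close to $\bar b$ symmetrically and take the union.
\end{proof}

\begin{lemma}\label{lem:coarse}
Fix a word and two divisions $\Pp,\Qq$, such that every part of $\Qq$ is a union of parts of $\Pp$. Then $\tp^\Qq_r(\bar a)$ is determined by $\tp^\Pp_r(\bar a)$, for all $r\le q$.
\end{lemma}
\begin{proof}
For rank $0$, use the order and directions of the parts of $\Pp$ within each part of $\Qq$. For rank $r+1$, consider the letters $b$ within $\Qq$-distance $2^r$ of $\bar a$.

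They include all letters within $\Pp$-distance $2^r$ of $\bar a$. For these, the census of $\tp^\Pp_r(\bar ab)$ is contained in $\tp^\Pp_{r+1}(\bar a)$. The remaining letters form whole parts of $\Pp$ at $\Pp$-distance more than $2^r$ from $\bar a$, and the parts containing $\bar a$ determine which these are. For each such part, its table and Lemma~\ref{lem:sum} give the census of $\tp^\Pp_r(\bar ab)$. Take the union of all these censuses, and convert each type by induction.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $\Pp$ has maximum degree at most $D$. Let $\Ss\subseteq\Pp$ and $r\le q$. The $t$-tuples with entries in parts of $\Ss$ have at most $(|\Ss|D)^{\Oh_{q,t}(1)}$ different types of rank $r$.
\end{lemma}
\begin{proof}
Let $\Nn$ be the set of parts within distance $2^r$ of $\Ss$, and put $h=|\Nn|\le|\Ss|(D+1)^{2^r}$. We build an auxiliary division $\Rr$, starting from single letters. As long as possible, merge two consecutive parts whose degrees sum to at most $32$, unless an end of a part of $\Nn$ lies between them. Merging does not raise the degree of any other part, so all degrees stay at most $32$. If $p$ parts remain, Lemma~\ref{lem:sparse} gives $32(p-1-2h)\le16p$. Hence $p\le4h+2$.

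Since $\Rr$ has bounded degree, only $\Oh_{q,t}(1)$ types are possible once the parts containing the entries are fixed. So $t$-tuples have $\Oh_{q,t}(h^t)$ types in $\Rr$.

Let $\Pp'$ consist of $\Nn$ and the parts of $\Rr$ outside it. By Lemma~\ref{lem:coarse}, there are no more types in $\Pp'$ than in $\Rr$. The parts within distance $2^r$ of $\Ss$ are the same in $\Pp'$ and in $\Pp$. So our tuples have the same types in both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
We keep the hierarchy of Lemma~\ref{lem:hier} and the table of every part. Types are stored as nested sorted lists without repetitions. On top we add a \emph{root} level with a single part, directed like the word.

By Lemma~\ref{lem:count} and induction on the rank, every table, and every type of rank at most $q$ of a tuple of length at most $q+1$, has size $D^{\Oh_q(1)}$. The table of a part is obtained by converting the tables of its children as in Lemma~\ref{lem:coarse}. The recursions in Lemmas~\ref{lem:sum} and~\ref{lem:coarse} have depth $\Oh(q)$. By~\eqref{eq:hier}, each call inspects $D^{\Oh_q(1)}$ parts and makes $D^{\Oh_q(1)}$ further calls. So a table is computed from the level below in time $D^{\Oh_q(1)}$. On level $0$ it is computed directly.

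After a splice we first repair the hierarchy. Then, level by level from the bottom, we recompute the tables of all parts within distance $2^q$ of a new part, and finally the table of the root. The other tables remain correct. Indeed, a surviving part that was adjacent to a destroyed or modified part is now new or adjacent to a new part. So if the ball of radius $2^q$ around a part contains no new part, then this ball has not changed. By Lemma~\ref{lem:hier}, the amortized time is $L D^{\Oh_q(1)}$.

On the root level all distances are zero, and types of rank $0$ record the order of the word. By induction on the formula, a type of rank $r$ there determines the truth of every formula of quantifier rank at most $r$. To answer a query, we evaluate $\psi$ on each type in the table of the root and return a witness.
\end{proof}

\section{From words to plane graphs}\label{app:code}

We use the classical encoding of a plane graph by a walk around a spanning tree; see for instance~\cite{Turan}. Let $H$ be a plane graph with a spanning forest $T$. Give each vertex a \emph{stub}, a dangling half-edge placed in any corner. Walk around a tree of $T$, and write one letter for each stub, each traversal of a tree edge, and each end of a non-tree edge. The resulting cyclic sequence is the \emph{tour} of the component.

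A \emph{code} of $H$ lists all tours, each starting anywhere, with separator letters between them and $t$ spare letters at the end. Labels give the kind of each letter. The two letters of an edge form a chord, on page $1$ for tree edges and on page $2$ for the others. By (F1), a code is a two-page word. Its length is $\Oh(n)$.

\begin{lemma}\label{lem:decode}
A plane chart of $H$ is definable in any code of $H$.
\end{lemma}
\begin{proof}
Represent a vertex by its stub and an edge by its first letter. Use the order of the word to break ties. A chord \emph{separates} two positions if exactly one of them lies between its ends. Within one tour:
\begin{itemize}[nosep]
\item a tree edge is on the tree path from $x$ to $y$ exactly when its chord separates their stubs;
\item a letter of an edge $e$ is at the vertex $v$ exactly when no chord of page $1$, other than that of $e$, separates it from the stub of $v$;
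\item the rotation at $v$ is the cyclic order of the letters at $v$.
\end{itemize}
Both letters of a tree edge are at both of its ends. They are cyclically consecutive among the letters at either end, so it does not matter which one is used.
\end{proof}

\begin{lemma}\label{lem:moves}
An edge deletion, a planar insertion between given corners, or a flip can be carried out on a code with $\Oh(1)$ splices. These are found by $\Oh(1)$ queries with fixed formulas.
\end{lemma}
\begin{proof}
The ends of a tour, and a gap corresponding to a given corner, are definable. Changing the starting point of a tour is a splice. Each of the following moves also takes $\Oh(1)$ splices, including the adjustment of separators and stubs.
\begin{enumerate}[(1),nosep]
\item Deleting or inserting a non-tree edge removes or adds two letters.
\item Deleting a bridge $e$ turns the tour $eAeB$ into the tours $A$ and $B$. Joining two components is the inverse.
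\item If the chords of a tree edge $e$ and a non-tree edge $f$ cross, exchanging $e$ for $f$ in $T$ turns the tour $eAfBeCfE$ into $eCfBeAfE$, and the two chords swap pages.
\item Contracting a tree edge removes its two letters and one stub. Splitting a vertex at two corners into two adjacent vertices is the inverse.
\item Mirroring a component reverses its tour.
\end{enumerate}
A tree edge is a bridge exactly when no chord crosses its own. So with one query and move~(3) we can take any non-bridge out of $T$, or bring any edge into $T$. This handles all deletions, insertions and contractions.

For a flip, split each of its one or two vertices along the cutting curve, and delete the edges created by the splits. The detached subgraph has at most two components; mirror them if required. Then reinsert the deleted edges at the prescribed corners and contract them. Every intermediate graph is plane, since it arises from the old or the new embedding by vertex splits, edge deletions and mirroring of components.
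\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logic}]
Run the data structure of Theorem~\ref{thm:HR}. Keep a code of its embedding in the data structure of Theorem~\ref{thm:words}, with pointers between vertices, edges and their letters. By Lemma~\ref{lem:decode}, formulas about the chart translate into formulas about the code.

To answer \textsc{Find}$(\varphi,\bar a)$, mark the entries of $\bar a$ with extra labels. Find and mark the entries of $\bar b$ one at a time, quantifying the later ones existentially, and then remove all marks. This takes a bounded number of splices and queries, and uses a fixed finite set of formulas. The queries of Lemma~\ref{lem:moves} are answered in the same way.

An update takes amortized time $\Oh(\log^3n)$ in Theorem~\ref{thm:HR} and causes amortized $\Oh(\log n)$ flips. By Lemma~\ref{lem:moves} and Theorem~\ref{thm:words}, repeating these changes on the code takes amortized time $\log^2n\,(\log\log n)^{\Oh(1)}=\Oh(\log^3n)$.
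\end{proof}

\end{document}
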